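\documentclass{amsart}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Z{\mathbb Z}
\def\dimH{\operatorname{dim_H}}
\def\dimP{\operatorname{dim_P}}
\def\dimhyp{\operatorname{dim_{hyp}}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\inte{\operatorname{int}}
\def\id{\operatorname{id}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}
\title[Dimensions of the set of bounded orbits]{Hausdorff and packing dimension of the set where the iterates of an entire function are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Hausdorff dimension of the set of points with bounded orbit under a transcendental entire function can be any number $s\in(0,2]$. If $s<1$, then the packing dimension of this set is necessarily equal to~$s$. For every $s>1$ it can be equal to~$2$.
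\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, with iterates $f^n$ and Julia set $J(f)$. We are concerned with the size of
$$
K(f)=\{z\in\C: (f^n(z))\text{ is bounded}\},
$$
measured by the Hausdorff dimension $\dimH$ and the packing dimension $\dimP$. The \emph{hyperbolic dimension} $\dimhyp f$ is the supremum of the Hausdorff dimensions of the compact invariant sets on which some iterate of $f$ is expanding. Thus
$$
\dimhyp f\leq\dimH K(f)\leq\dimP K(f).
$$

Work of Stallard~\cite{Stallard94} and Rempe~\cite{Rempe09} shows that these numbers are positive. Bara\'nski, Karpi\'nska and Zdunik~\cite{BKZ} proved that they exceed $1$ in the Eremenko--Lyubich class. In the other direction, Bergweiler~\cite{Bergweiler12} constructed, for each $\eps>0$, a function with $\dimP K(f)<\eps$. Later Bishop~\cite{Bishop18} found a function with $\dimP J(f)=1$, and Burkart~\cite{Burkart} found functions for which both dimensions of $J(f)$ are close to a given number in $(1,2)$. Upper bounds for the dimension of the non-escaping part of $J(f)$ are given in~\cite{UZ} and, recently, in~\cite{BCW}. The functions for which these bounds are obtained, like those of Burkart, have attracting cycles, so that $K(f)$ itself has interior points.

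We ask which pairs $(\dimH K(f),\dimP K(f))$ occur. First we sharpen Bergweiler's theorem by prescribing the dimension exactly.

\begin{thm}\label{thm1}
For every $s\in(0,2]$ there exists a transcendental entire function $f$ with $\dimH K(f)=\dimP K(f)=s$.
\end{thm}

Our main results say that the two dimensions are forced to agree below~$1$, and that they can be as far apart as possible above~$1$.

\begin{thm}\label{thm2}
Let $f$ be a transcendental entire function. Suppose that $K(f)$ is totally disconnected, or that $\min_{|z|=r}|f(z)|>r$ for arbitrarily large~$r$. Then
$$
\dimH K(f)=\dimP K(f),
$$
and this number equals $\dimhyp f$ if $K(f)$ has area zero. In particular, the three dimensions coincide whenever $\dimH K(f)<1$.
\end{thm}

By the $\cos\pi\rho$ theorem, the minimum modulus condition holds for every transcendental entire function of order less than~$1/2$.

\begin{thm}\label{thm3}
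For every $s\in(1,2)$ there exists a transcendental entire function $f$ with $\dimH K(f)=s$ and $\dimP K(f)=2$.
\end{thm}

So for $s\neq1$ the optimal upper bound for $\dimP K(f)$, given that $\dimH K(f)=s$, is $s$ if $s<1$ and $2$ if $s>1$. We do not know whether the remaining pairs $(s,t)$, those with $s=1<t$ or $1<s<t<2$, occur.

The proof of Theorem~\ref{thm2} compares a Poincar\'e series with a Whitney type sum. This idea was used by Bishop~\cite{Bishop96} for Kleinian groups, and by Graczyk and Smirnov~\cite{GS} and Avila and Lyubich~\cite{AL} for certain rational and quadratic-like maps. Polynomial-like restrictions of entire functions were used to study $K(f)$ by Osborne~\cite{Osborne}. The factors which we use in Theorem~\ref{thm1} for $s\leq1$ resemble those in~\cite{Bishop18,Burkart}.

The function in Theorem~\ref{thm3} has an indifferent fixed point lying in an invariant continuum of Hausdorff dimension $1$ and packing dimension~$2$. Invariant continua at indifferent fixed points were introduced by P\'erez-Marco~\cite{PM}, and Biswas~\cite{Biswas} constructed germs for which they have Hausdorff dimension~$1$. We alternate between rational and irrational rotations, following Anosov and Katok~\cite{AK} and P\'erez-Marco. The use of Runge's theorem in this method is due to Ch\'eritat~\cite{Cheritat}. Our task is to obtain an entire function in this way while controlling all its other bounded orbits.

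We refer to~\cite{Bergweiler93} for transcendental dynamics and to~\cite{Falconer} for dimensions.

\section{Preliminaries}
We write $D(a,r)$ and $\ov D(a,r)$ for open and closed disks and put $\D=D(0,1)$. Invariant means forward invariant, and a continuum has more than one point. The letters $C$ and $c$ denote positive constants whose value may change.

If $f$ is holomorphic near a compact set $A$, we put
$$
K(f,A)=\{z: f^n(z)\in A\text{ for all }n\geq0\}.
$$
Any given neighborhood of $K(f,A)$ contains $K(g,A')$ if $A'$ lies in a sufficiently small neighborhood of $A$ and $g$ is sufficiently close to $f$ on~$A'$. We call this \emph{semicontinuity}.

Given an exponent $s>0$ and any set $A$ near which $f$ is holomorphic, let
$$
Z_n(f,A)=\sup_{w\in\C}\ \sum_z|(f^n)'(z)|^{-s},
$$
where the sum is over all $z$ with $z,f(z),\dots,f^{n-1}(z)\in A$ and $f^n(z)=w$. Then $Z_{m+n}\leq Z_mZ_n$, and for $B\subset A$ we have
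\begin{equation}\label{split}
Z_n(f,A)\leq Z_n(f,A\setminus B)+nZ_1(f,A)^{n-1}Z_1(f,B).
\end{equation}
We call a compact invariant set $\Lambda$, possibly empty, \emph{$s$-small} if $Z_m(f,\Lambda)<1$ for some~$m$. Then $|(f^m)'|>1$ on $\Lambda$, and $\Lambda$ is also small for all larger and all slightly smaller exponents. Compact invariant subsets and finite disjoint unions of $s$-small sets are $s$-small.

\begin{lem}\label{lem1}
Let $\Lambda$ be $s$-small for $f$.
\begin{itemize}
\item[(a)] There are a neighborhood $U$ of $\Lambda$ and $\theta<1$ such that $Z_n(g,U)\leq C\theta^n$ for all $n$ and all holomorphic $g$ sufficiently close to $f$ near~$\Lambda$. In particular, if $K(f,A)$ is $s$-small, then it remains so when $f$ is slightly perturbed and $A$ is slightly enlarged.
\item[(b)] $\dimP\Lambda\leq s$.
\item[(c)] If $\phi\colon\C\to\C$ is $H$-quasiconformal and $g=\phi\circ f\circ\phi^{-1}$ is holomorphic near $\phi(\Lambda)$, then $\phi(\Lambda)$ is $Hs$-small for~$g$.
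\end{itemize}
\end{lem}

\begin{proof}
Let $g_\nu\to f$ near $\Lambda$ and let $U_\nu$ shrink to~$\Lambda$. Since $(f^m)'\neq0$ on $\Lambda$, two distinct preimages of a point under $g_\nu^m$ cannot tend to the same point of~$\Lambda$. Hence $\limsup Z_m(g_\nu,U_\nu)\leq Z_m(f,\Lambda)<1$. Likewise $Z_1(g_\nu,U_\nu)$ stays bounded. This gives~(a).

By expansion there is $\delta>0$ such that, for all $x\in\Lambda$ and all $n$, the branch $\chi$ of $f^{-n}$ taking $f^n(x)$ to $x$ exists in $D(f^n(x),2\delta)$, with all intermediate images in~$U$. Fix a finite $\delta$-dense subset of~$\Lambda$. Given $x$ and a small $r>0$, choose $n$ with $1/r\leq|(f^n)'(x)|\leq C/r$. By Koebe's theorem, $x$ is within $Cr$ of a point $\chi(w)$, where $w$ is in our finite set and $|\chi'(w)|\geq cr$. There are at most $Cr^{-s}\sum_nZ_n(f,U)$ such points. This gives~(b).

As $\phi$ is locally H\"older continuous with exponent $1/H$, the branch $\phi\circ\chi\circ\phi^{-1}$ of $g^{-n}$ maps a disk of fixed radius about $g^n(\phi(x))$ to a set of diameter at most $C|(f^n)'(x)|^{-1/H}$. Cauchy's estimate yields $|(g^n)'(\phi(x))|^{-Hs}\leq C|(f^n)'(x)|^{-s}$, and (c) follows.
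\end{proof}

For lower bounds we use iterated function schemes. A \emph{$t$-scheme} for $f$ consists of finitely many inverse branches $\chi_j$ of iterates of $f$ which contract a closed disk or square onto disjoint subsets of its interior and satisfy $|\chi_j(z)-\chi_j(w)|\geq b_j|z-w|$ there, with $\sum b_j^t>1$. Its attractor has Hausdorff dimension greater than $t$ by~\cite[Proposition~9.7]{Falconer}, so $\dimhyp f>t$. After shrinking the disk or square slightly, a $t$-scheme persists under small perturbations of~$f$.

Here is an example. Let $0<t<s<2$ and choose $b<1/2$ with $4b^s<1<4b^t$. In the interior of a closed square $\Sigma$ take four disjoint closed squares of relative size $b$, and map each of them affinely and conformally onto~$\Sigma$. This \emph{square model} has a $t$-scheme, and the set of points which never leave the four squares is $s$-small.

The next lemma is a version of Runge's theorem with control of the dynamics outside the set of approximation.

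\begin{lem}\label{lem2}
Let $1<s<2$, let $L$ and $M$ be compact sets with connected complements, and let $f$ be holomorphic near~$L$. Suppose that $\Lambda=K(f,L\cap M)$ is $s$-small and contained in $\inte L$. Then for every $\eps>0$ there is a polynomial $P$ with $|P-f|<\eps$ on $L$ such that $K(P,M)$ is $s$-small and lies in the $\eps$-neighborhood of~$L$. Moreover, every continuum in $K(P,M)$ of diameter at least $\eps$ lies in the $\eps$-neighborhood of~$\Lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: general position.} By Hilbert's lemniscate theorem there is a polynomial $Q$ such that $|Q|<1$ on $L$ and $\{|Q|\leq1\}$ lies in any given neighborhood of~$L$. Put
$$
\Gamma=\{|Q|=1\}\quad\text{and}\quad Y=M\cap\{|Q|\leq1\}.
$$
We may assume that $Q'\neq0$ on~$\Gamma$. By Runge's theorem, semicontinuity and Lemma~\ref{lem1} we may assume that $f$ is a polynomial of degree at least~$2$, and we may replace $\Lambda$ by $K(f,Y)$, which is again $s$-small and contained in $\inte L$. In particular there is $n_0$ such that every point of $\Gamma$ leaves $Y$ within $n_0$ steps. All this persists under small changes of $f$ and~$Q$.

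Call $z\in\Gamma$ a \emph{return point} if $z,f(z),\dots,f^j(z)\in Y$ and $f^j(z)\in\Gamma$ for some $j\geq1$. We may assume:
\begin{itemize}
\item[(i)] for such $z$ and $j$, the map $f^j|_\Gamma$ is transversal to $\Gamma$ at $z$;
\item[(ii)] for such $z$ and $j$, the point $f^j(z)$ is not a return point;
\item[(iii)] no orbit of a critical point of $f$ meets $\Gamma$.
\end{itemize}
Indeed, add to $f$ a small polynomial of degree at most~$n_0$. An orbit starting on $\Gamma$ has no repetitions while it stays in~$Y$. By Lagrange interpolation, $(f(z),\dots,f^j(z))$ therefore depends submersively on the added polynomial. Sard's theorem gives (i) and (ii) for almost every choice, since $\Gamma$ has real dimension $1$ and $\Gamma\times\Gamma$ has real codimension~$2$. These two conditions are open, and (iii) is then achieved by multiplying $Q$ by a constant close to~$1$. By (i) and compactness there are only finitely many return points, and by (ii) each has a unique return time~$j$.

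Let $E$ consist of $\Lambda$ and all points whose orbit stays in $Y$ until it meets $\Gamma\cap Y$. Then $E$ is compact, has area zero and contains no critical point of~$f$. Moreover,
\begin{equation}\label{nonreturn}
f(z)\notin E\quad\text{if }z\in\Gamma\cap Y\text{ is not a return point.}
\end{equation}
With a constant $a\neq0$ to be chosen, put
$$
P_N=f+aQ^N\quad\text{and}\quad K_N=K(P_N,M),
$$
where $Q^N$ denotes the $N$-th power. The orbit of a point outside $E$ stays in $\{|Q|<1\}$, where $P_N\to f$, until it either leaves $M$ or enters $\{|Q|>1\}$, where $P_N\to\infty$. Hence all limit points of sequences $z_N\in K_N$ lie in~$E$.

\emph{Step 2: avoiding the critical points.} We show that for suitable $a$, and all large $N$ in a suitable sequence,
\begin{equation}\label{lower}
|P_N'(z)|\geq c\,(1+N|Q(z)|^N)\quad\text{for }z\in K_N.
\end{equation}
With $\tau=Q'/Q$ we have $P_N'=f'+aN\tau Q^N$, and $\tau\neq0$ on~$\Gamma$. So it suffices to bound $|P_N'|$ from below by a positive constant.

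For a return point $z$, with $y=f^j(z)\in\Gamma$, condition (i) says that
$$
\kappa=\tau(y)(f^j)'(z)/\tau(z)
$$
is not real. Thus $(\log|Q|,\log|Q\circ f^j|)$ are local coordinates at $z$, and there are points $\zeta_N\to z$ with $|Q(\zeta_N)|^N=1/N$ and $|Q(f^j(\zeta_N))|=1$. We restrict $N$ to a sequence along which, for every return point, the limits
$$
\omega_1=\lim NQ(\zeta_N)^N\quad\text{and}\quad\omega_2=\lim Q(f^j(\zeta_N))^N
$$
exist. None of this depends on~$a$.

Suppose that along a subsequence $z_N\in K_N$, $z_N\to z$ and $P_N'(z_N)\to0$. As $z\in E$ we have $f'(z)\neq0$. Hence $z\in\Gamma$ and
$$
aNQ(z_N)^N\to b:=-f'(z)/\tau(z)\neq0.
$$
So $P_N(z_N)\to f(z)$, and $z$ is a return point by~\eqref{nonreturn}. With $j$ and $y$ as above,
$$
y_N:=P_N^j(z_N)=f^j(z_N)+\frac{b'+o(1)}{N},\quad\text{where }b'=b\,(f^{j-1})'(f(z)).
$$
We may assume that $aQ(y_N)^N=P_N(y_N)-f(y_N)$ has a limit~$v$. Then $f(y)+v\in E$, and $v\neq0$ by (ii) and~\eqref{nonreturn}. Comparing the local coordinates of $z_N$ and $\zeta_N$ we see that $z_N-\zeta_N=O(1/N)$. So we may assume that $N(z_N-\zeta_N)\to u$, and obtain
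$$
a\omega_1e^{\tau(z)u}=b\quad\text{and}\quad v=a\omega_2e^{\kappa\tau(z)u+\tau(y)b'}.
$$
Writing $a=e^\alpha$ and eliminating $u$ we find that $v=\beta e^{(1-\kappa)\alpha}$, where $\beta$ belongs to a countable set of non-zero numbers which does not depend on~$\alpha$. Since $\kappa\neq1$ and $E$ has area zero, the condition $f(y)+v\in E$ fails for almost every~$\alpha$, simultaneously for all $\beta$ and all return points. Fixing such an $\alpha$ gives~\eqref{lower}.

\emph{Step 3: $K_N$ is $s$-small.} Let $w\in\C$ and $r\geq1/N$. We claim that there are at most $CNr$ points $z\in K_N$ with $P_N(z)=w$ and $|Q(z)|^N\leq r$. As $\deg P_N=O(N)$, we may assume that $r$ is small. These points satisfy $|f(z)-w|\leq|a|r$, and $f'\neq0$ near~$E$. So they lie in at most $\deg f$ disks $D(z_0,C_1r)$, each centered at one of them. On $\partial D(z_0,2C_1r)$ we have
$$
|Q|^N\leq\max\{|Q(z_0)|,1/2\}^Ne^{CNr}\leq re^{CNr}.
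$$
Thus $(P_N(z)-w)/(z-z_0)$ is bounded by $Ce^{CNr}$ on this circle, while its modulus at $z_0$ is at least $c$ by~\eqref{lower}. Jensen's formula proves the claim.

Let $B_N$ be the part of $K_N$ where $|Q|^N\geq1/\log N$. Using \eqref{lower} and the claim with $r=2^k/N$ we obtain
$$
Z_1(P_N,K_N)\leq C\sum_{k=0}^\infty2^{k(1-s)}\leq C
\quad\text{and}\quad
Z_1(P_N,B_N)\leq CN\Bigl(\frac{\log N}{N}\Bigr)^s\to0.
$$
Choose $U$ for $\Lambda$ as in Lemma~\ref{lem1}, with $\ov U\subset\inte L$. As $N\to\infty$, limits of orbit segments in $K_N\setminus B_N$ are orbit segments of $f$ in~$Y$. Hence there is $n_1$ such that, for large $N$, all but the last $n_1$ points of any orbit segment in $K_N\setminus B_N$ lie in~$U$. Now \eqref{split} gives
$$
Z_n(P_N,K_N)\leq C\theta^n+nC^{n}Z_1(P_N,B_N),
$$
with $C$ independent of $n$ and~$N$. Choosing first $n$ and then $N$ large, we see that $K_N$ is $s$-small.

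\emph{Step 4: continua.} Let $X\subset E$ be the union of all continua which are Hausdorff limits, along subsequences, of continua in~$K_N$. It remains to show that $X\subset\Lambda$. Let $\widehat X$ be the union of $\ov X$ and its bounded complementary components. Since $\C\setminus Y$ is connected, $\widehat X\subset Y$.

Let $z\in X$. If $z\notin\Gamma$, then $P_N\to f$ near $z$, and passing to subcontinua of small fixed diameter shows that $f(z)\in X$. Now suppose that $z\in\Gamma$ is not a return point. There are continua $X_N\subset K_N$ of diameter $N^{-1/2}$ which tend to~$z$. By~\eqref{nonreturn}, $|Q|^N$ is bounded above and away from zero on~$X_N$. Since $\log Q$ is univalent near $z$, the oscillation of $N\arg Q$ on $X_N$ tends to infinity. Hence so does that of $\arg(P_N-f(z))$. A Hausdorff limit of the sets $P_N(X_N)$ therefore omits $f(z)$ and separates it from~$\infty$. Thus $f(z)\in\widehat X$.

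As $X$ has no isolated points and there are only finitely many return points, $f(\ov X)\subset\widehat X$. The maximum principle gives $f(\widehat X)\subset\widehat X$, and so $\widehat X\subset K(f,Y)=\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
For $s=2$ any transcendental entire function with an attracting fixed point will do. Let $0<s<2$ and let $t_k>0$ increase strictly to~$s$. We construct polynomials $p_k$ and increasing disks $D_k=\ov D(0,R_k)$, with $R_k\to\infty$, such that
\begin{itemize}
\item $K(p_k,D_k)$ is $s$-small and contained in $\inte D_k$;
\item $p_{k+1}$ has a $t_k$-scheme in $\inte D_{k+1}$, with attractor outside $D_k$;
\item $p_{k+1}$ is as close to $p_k$ on $D_k$ as we wish.
\end{itemize}
If the approximations are good enough, then $(p_k)$ converges to an entire function $f$ for which all sets $K(f,D_k)$ are $s$-small and all the schemes persist. Then $\dimH K(f)=\dimP K(f)=s$ by Lemma~\ref{lem1}. As $K(f)$ is unbounded and $0<s<2$, the function $f$ is not a polynomial.

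We start with $p_0(z)=z^2+b$, where $b$ is so large that $K(p_0)$ is $s$-small, and with a large disk~$D_0$.

Suppose first that $s>1$. Take a square model for $t_k$ and $s$ in a square disjoint from $D_k\cup p_k(D_k)$. Let $L$ be the union of $D_k$ and the four small squares, and let $M=D_{k+1}$ be a large disk. Lemma~\ref{lem2}, applied to the map given by $p_k$ and the model, yields~$p_{k+1}$.

Suppose now that $s\leq1$. In this case we keep $K(p_k)\subset\inte D_k$. Write $p=p_k$, $d=\deg p\geq2$ and $t=t_k$. Choose $\beta>0$ with
\begin{equation}\label{beta}
\beta(1-t)>(d-1)t\quad\text{and}\quad\beta(1-s)<(d-1)s.
\end{equation}
Let $G$ be the Green function of $K(p)$ with pole at~$\infty$. As $K(p)$ is $s$-small, $G$ is positive at the critical points of~$p$. Choose $\gamma>0$ such that no number $d^j\gamma$ with $j\in\Z$ is the value of $G$ at a critical point. We put
$$
q(z)=p(z)\Bigl(1-\Bigl(\frac za\Bigr)^N\Bigr),\quad N=\lfloor a^\beta\rfloor,
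$$
and let $a\to\infty$ through the values $\exp(d^j\gamma)$. Then $K(q)\subset D(0,2a)$, and $q-p$ and $q'-p'$ tend to $0$ uniformly for $|z|\leq a/2$.

If $|z|\geq a/2$ and $|q(z)|\leq4a$, then $(z/a)^N=1+o(1)$. Hence $|z|\sim a$ and $|q'(z)|$ is comparable to $Na^{d-1}$. So each of the $N$ zeros of the second factor gives a branch of $q^{-1}$ on $D(0,4a)$. By \eqref{beta} and Koebe's theorem these branches form a $t$-scheme on $\ov D(0,2a)$. For $B=K(q)\setminus\ov D(0,a/2)$ we also get
\begin{equation}\label{outer}
Z_1(q,B)\leq CN(Na^{d-1})^{-s}\to0.
\end{equation}

Next we show that $K(q)$ stays away from the critical points of~$p$. Suppose that points $z_a\in K(q)$ tend to a critical point~$z$. We have $G\circ q=d\,G+o(1)$ uniformly on $\ov D(0,a/2)$. Thus $G(q^m(z_a))=d^m(G(z)+o(1))$ up to and including the first $m$ with $|q^m(z_a)|>a/2$, and such an $m$ exists. For this $m$ the left side is $\log a+O(1)$, contradicting the choice of~$\gamma$.

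Hence $|q'(z)|\geq c(1+|z|)$ on $A=K(q)\setminus B$. By Rouch\'e's theorem each point has at most $d$ preimages in~$A$. Thus $Z_1(q,K(q))\leq C$. Moreover, there is $R$, independent of $a$, such that the part $A'$ of $A$ where $|z|\geq R$ satisfies $Z_1(q,A')\leq1/2$ and $|q(z)|\geq2|z|$ on~$A'$. Choose $U$ for $K(p)$ as in Lemma~\ref{lem1}. For large $a$, an orbit segment in $A$ consists of a part in $U$, a part of bounded length, and a part in~$A'$. So $Z_n(q,A)\leq Cn\theta^n$ with $C$ and $\theta<1$ independent of~$a$. By \eqref{split} and \eqref{outer}, $K(q)$ is $s$-small for large $a$, and we take $p_{k+1}=q$.

\section{Proof of Theorem~\ref{thm2}}
A set of Hausdorff dimension less than $1$ is totally disconnected, so the last assertion follows from the others. If $K(f)$ has positive area, then both dimensions are~$2$. We may thus assume that $K(f)$ has area zero, which implies that $K(f)\subset J(f)$. Put $K_R=K(f,\ov D(0,R))$. It suffices to prove that $\dimP K_R\leq t$ whenever $K_R\neq\emptyset$ and $\dimhyp f<t<2$.

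We first construct a proper restriction of~$f$. Under either hypothesis there is $R'>R$ such that no continuum in $K_{R'}$ joins $K_R$ to $\partial D(0,R')$. The sets
$$
N_n=\{z:|f^j(z)|\leq R'\text{ for }0\leq j\leq n\}
$$
decrease to $K_{R'}$. Taking Hausdorff limits shows that there are $n$ and $R''\in(R,R')$ such that all components of $N_n$ which meet $K_R$ lie in $D(0,R'')$. Choose $R''<r_0<\dots<r_n<R'$. Let $V$ be the union of those components of $\{z:|f^j(z)|<r_j\text{ for }0\leq j\leq n\}$ which meet $K_R$, and let $U$ be the union of those components of $f^{-1}(V)$ which meet~$K_R$. Both unions are finite and cover~$K_R$. Since $U\cap\ov D(0,R')\subset N_n$, we have $U\subset D(0,R'')$. As the $r_j$ increase, $\ov U\subset V$. So $F=f|_U\colon U\to V$ is proper, and the set $K^*$ of points which never leave $U$ is compact and contains~$K_R$.

By the maximum principle, a bounded complementary component of a compact subset of $K^*$ would lie in~$K(f)$. So there is none, and $V_0\setminus K^*$ is connected for every component $V_0$ of~$V$. This set contains infinitely many points of $J(f)$, because $V_0$ meets $J(f)$, which is perfect, and points with unbounded orbit are dense in~$J(f)$.

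The $F$-orbits of the critical points of $F$ outside $K^*$ form a finite set~$P$. Call a disk $B$ \emph{good} if the closure of the doubled disk $2B$ lies in $V\setminus K^*$ and contains no point of $P$ other than possibly the center. A \emph{pullback} of $B$ is a component of some $F^{-n}(B)$, $n\geq0$.

Let $B$ be good. On each pullback of $2B$ the corresponding iterate of $F$ is a covering of bounded degree, branched at most over the center. It is thus a power of a conformal map, up to a translation. By Koebe's theorem, each pullback $W$ of $B$ has area comparable to $(\diam W)^2$ and satisfies
\begin{equation}\label{whitney}
\diam W\leq C\dist(W,K^*).
\end{equation}
Each $F$-orbit visits $B$ a bounded number of times. So the areas of the pullbacks are summable, and their diameters tend to~$0$.

Let $X(B)$ be the set of all $x\in K^*$ such that, for every neighborhood of $x$, the sum of $(\diam W)^t$ over the pullbacks $W$ of $B$ meeting this neighborhood diverges. If $B'$ is a small disk in $B$ away from the center, then each pullback of $B$ contains a bounded, positive number of pullbacks of $B'$, of comparable diameter. Hence $X(B)$ is the same for any two intersecting good disks. So it depends only on the component $V_0$ of $V$ containing~$B$.

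Recall that at most one point has a finite backward orbit under $f$, and that the backward orbit of any other point accumulates everywhere on~$J(f)$. We claim that $X(B)$ contains at most this exceptional point. We may assume that the center $w$ of $B$ lies in $J(f)\setminus P$. Since $w\notin K^*$, we may also take $B$ so small that the pullbacks of $2B$ are pairwise disjoint. Suppose that $x\in X(B)$ is not exceptional. Then $f^m(y)=x$ for some $y\in B$ and some~$m$. The iterate $f^m$ maps a neighborhood of $y$, compactly contained in $B$, onto a disk $D(x,2\rho)$ as a covering branched at most at~$y$.

For all but finitely many pullbacks $W$ of $B$ meeting $D(x,\rho)$, the corresponding pullback of $\frac32B$ is a simply connected subset of $D(x,2\rho)\setminus\{x\}$. Lifting by $f^m$ we obtain inverse branches $\chi_W\colon\frac32B\to B$ of iterates of $f$, with disjoint images and $|\chi_W'(w)|\geq c\diam W$. Thus $\sum|\chi_W'(w)|^t=\infty$. By Koebe's theorem, finitely many of these branches form a $t$-scheme on~$\ov B$. This contradicts $t>\dimhyp f$ and proves the claim.

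The compact set $\{z\in\ov U:f(z)\notin U\}$ can be covered by finitely many good disks, and their pullbacks cover $U\setminus K^*$. Since $K^*$ has area zero, the claim and \eqref{whitney} show that every non-exceptional $x\in K^*$ has a neighborhood $O$ with
$$
\iint_O\dist(z,K^*)^{t-2}\,dx\,dy\leq C\sum_{W\cap O\neq\emptyset}(\diam W)^t<\infty.
$$
Hence the part of $O$ within distance $r$ of $K^*$ has area at most $Cr^{2-t}$. So $K^*$ has upper box dimension at most $t$ near~$x$. It follows that $\dimP K_R\leq\dimP K^*\leq t$.

\section{Proof of Theorem~\ref{thm3}}
Fix $s\in(1,2)$. We call a triple $(f,D,S)$ \emph{admissible} if
\begin{itemize}
\item $D$ is a closed Jordan domain with $0\in\inte D$, and $S=\psi(\D)$, where $\psi$ is univalent near $\ov\D$ and $\psi(0)=0$;
\item $f$ is holomorphic near $D\cup\ov S$, and $\psi^{-1}\circ f\circ\psi$ is an irrational rotation;
\item $S\not\subset D$;
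\item $K(f,D\setminus S)$ is $s$-small and contained in $\inte D$.
\end{itemize}
The function we seek will be a limit of maps obtained from the following lemma.

\begin{lem}\label{lem3}
Let $(f,D,S)$ be admissible and $0<\eps<1$. Then there is an admissible triple $(f^*,D^*,S^*)$ such that
\begin{itemize}
\item[(a)] $D\cup D(0,1/\eps)\subset\inte D^*$ and $|f^*-f|<\eps$ on $D$;
\item[(b)] $K(f^*,D)\cap\ov S\subset S^*$;
\item[(c)] $S^*$ can be covered by disks $B_j$ with $\sum(\diam B_j)^{1+\eps}<\eps$;
\item[(d)] $f^*$ has an $(s-\eps)$-scheme in $\inte D^*\setminus D$.
\end{itemize}
\end{lem}

The condition $S\not\subset D$ is what allows us to change the rotation. We do this by quasiconformal surgery.

\begin{lem}\label{lem4}
Let $W$ be open and let $B$ be a closed Jordan domain. Let $h$ be univalent in a neighborhood $O$ of $\partial B$, with $h(\partial B)=\partial B$, and suppose that every $h$-orbit in $\partial B$ leaves~$\ov W$. Let $f_\nu$ be holomorphic in $W\cup O$ and $g_\nu$ be holomorphic in $B\cup O$, both tending to $h$ uniformly in~$O$. Put
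$$
G_\nu=\chi g_\nu+(1-\chi)f_\nu,
$$
where $\chi$ is a smooth function equal to $1$ on $B$ and supported sufficiently close to~$B$. Then for large $\nu$ there are $H_\nu$-quasiconformal maps $\phi_\nu\colon\C\to\C$ fixing $0$, with $H_\nu\to1$ and $\phi_\nu\to\id$, such that $\phi_\nu\circ G_\nu\circ\phi_\nu^{-1}$ is holomorphic in $\phi_\nu(W)$. The map $\phi_\nu$ is conformal in every open $G_\nu$-invariant subset of~$W$.
\end{lem}

\begin{proof}
The map $G_\nu$ is holomorphic outside a thin annulus along $\partial B$, on which its complex dilatation tends to $0$ uniformly. By compactness, orbits starting in this annulus leave $W$ within a number of steps which is bounded for large~$\nu$. Let $\mu_\nu(z)$ be the complex dilatation of $G_\nu^n$ at $z$, where $n\geq0$ is minimal with $G_\nu^n(z)\notin W$. Put $\mu_\nu(z)=0$ if there is no such~$n$. Then $\mu_\nu$ is invariant under $G_\nu|_W$ and $\|\mu_\nu\|_\infty\to0$. Let $\phi_\nu$ be the solution of the Beltrami equation for $\mu_\nu$ which fixes $0$ and~$1$.
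\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
We change $f$ four times. Each change can be made arbitrarily small on $D$, and it is chosen small in terms of everything fixed before.

\emph{Step 1: a rational rotation.} Let $V\supset D$ be a Jordan domain with analytic boundary, so close to $D$ that $f$ is holomorphic near $\ov V$, that $S\not\subset\ov V$, and that $K(f,\ov V\setminus S)$ is $s$-small and lies in $\inte D$. Orbits in $\ov S$ are dense in the images of circles under~$\psi$. Hence
$$
K(f,\ov V)\cap\ov S=\psi(\ov D(0,\rho))
$$
for some $\rho\in(0,1)$. At points where this set touches $\partial V$, the image of the radius crosses $\partial V$ orthogonally and outwards, since $\psi$ is conformal. So for $\rho'\in(\rho,1)$ close to $\rho$, the images of the radii of $\ov D(0,\rho')$ meet $\partial V$ only transversally and outwards. This persists under small perturbations of~$\psi$.

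For small $\eta>0$ let $B=\psi(\ov D(0,1+2\eta))$, and let $W$ be the union of $\psi(D(0,1+\eta))$ and a Jordan domain slightly larger than~$\ov V$. Apply Lemma~\ref{lem4} with $f_\nu=f$ and $g_\nu=\psi\circ(\omega_\nu\psi^{-1})$, where the $\omega_\nu$ are roots of unity tending to~$f'(0)$. We obtain a map $f_1$ close to $f$ near $\ov V\cup\ov S$, which is conjugate to a rotation of finite order $q\geq2$ by a univalent map $\psi_1$ close to~$\psi$. The set $\Lambda_1=K(f_1,\ov V\setminus S)$ is $s$-small and lies in $\inte D$.

By semicontinuity, $T_1=K(f_1,\ov V)\cap\ov S$ lies in $\psi_1(D(0,\rho'))$. The set of $\zeta\in\ov D(0,\rho')$ with $\psi_1(\zeta)\in\ov V$ is star-shaped about $0$, and $\psi_1^{-1}(T_1)$ is the intersection of $q$ rotated copies of it. Hence $T_1$ is an invariant continuum which contains $0$ and meets $\partial V$, and $f_1^q=\id$ near~$T_1$. Since $D\subset V$,
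\begin{equation}\label{interior}
K(f_1,D)\cap\ov S\subset\inte T_1.
\end{equation}

\emph{Step 2: a long periodic continuum.} Choose $R>1/\eps$ with $\ov V\cup f_1(\ov V)\subset D(0,R-2)$. We now regard $f_1$ as defined only on a small compact neighborhood of~$\ov V$. Take $x_0\in T_1\cap\partial V$ and label its cycle $x_0,\dots,x_{q-1}$ so that $f_1(x_j)=x_{j-1}$, with indices modulo~$q$. Let $\gamma_0$ be a simple regular analytic arc from $x_0$ to a point of modulus greater than $R+4$. We require that, apart from $x_0$, it avoids $\ov V$ and the finitely many critical values of $f_1,\dots,f_1^{q-1}$.

For $j=1,\dots,q-1$ we lift $\gamma_{j-1}$ by $f_1$, starting at~$x_j$. If the whole lift stays in $\ov V$, we call it~$\gamma_j$. Otherwise we obtain $\gamma_j$ by stopping the lift shortly after it first leaves~$\ov V$. By analyticity, $\gamma_j\setminus\ov V$ is then a short terminal subarc. In both cases $f_1$ maps $\gamma_j$ diffeomorphically onto an initial subarc of~$\gamma_{j-1}$.

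We have $x_0\notin\gamma_j$ for $1\leq j<q$, since $f_1^j(x_0)\notin\gamma_0$. So $\gamma_j\cap\gamma_0=\emptyset$ if the terminal subarc is short enough. As $f_1^i(\gamma_i\cap\gamma_j)\subset\gamma_0\cap\gamma_{j-i}$ for $i<j$, the arcs are pairwise disjoint. Thus
$$
A=\ov V\cup\bigcup_j\gamma_j\quad\text{and}\quad T=T_1\cup\bigcup_j\gamma_j
$$
are continua, and $\C\setminus A$ is connected.

We define a smooth map $F$ near~$A$. Near $\ov V$ put $F=f_1$. If $j\geq1$ and $\gamma_j$ leaves $\ov V$, let $F$ near $\gamma_j$ be $f_1$ followed by a map which stretches $f_1(\gamma_j)$ onto~$\gamma_{j-1}$. In a conformal coordinate in which $\gamma_{j-1}$ is a real interval, we take this map to be $x+iy\mapsto\sigma(x)+i\sigma'(x)y$, where $\sigma'>0$ and $\sigma(x)=x$ except near the end point of~$f_1(\gamma_j)$. Now $F^{q-1}$ maps a neighborhood of $\gamma_{q-1}$ diffeomorphically onto one of $\gamma_0$, and we define $F$ near $\gamma_0$ as its inverse. This agrees with $f_1$ near $x_0$, because $f_1^q=\id$ there. Altogether, $F(T)=T$, we have $F^q=\id$ near $T$, and the derivative of $F$ is conformal at every point of~$T$.

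On a small invariant neighborhood $N$ of $T$ the metric $\sum_{j=0}^{q-1}(F^j)^*|dz|^2$ is invariant under~$F$. Its Beltrami coefficient $\mu$ tends to $0$ uniformly as $N$ shrinks to~$T$. Fix a neighborhood $V'$ of $\ov V$ in which $F=f_1$. Extend $\mu$ by pullback to the points whose orbit stays in $V'$ until it enters $N$, and by $0$ elsewhere. This does not increase $\|\mu\|_\infty$, and $\mu$ is invariant on $V'\cup N$. Solving the Beltrami equation we get $\phi$, close to the identity and fixing $0$, such that $f_2=\phi\circ F\circ\phi^{-1}$ is holomorphic near $A_2=\phi(A)$.

The invariant continuum $T_2=\phi(T)$ contains $0$ and a point $y$ with $|y|>R+4$, and $f_2^q=\id$ near~$T_2$. An orbit which stays in $A_2\setminus T_2$ lies in $\phi(\Lambda_1)$. This set is contained in $\inte D$ and is $s$-small by Lemma~\ref{lem1}. Also $D\subset\inte A_2$, and \eqref{interior} and semicontinuity give
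\begin{equation}\label{inT}
K(f_2,D)\cap\ov S\subset T_2.
\end{equation}
Outside $D(0,R-1)$ the set $A_2\cup f_2(A_2)$ is contained in finitely many arcs. So there is a closed square $\Sigma\subset D(0,R)$ disjoint from it.

\emph{Step 3: a thin irrational rotation domain.} For a small Jordan domain $W\supset A_2$, let $\Omega(W)$ be the component containing $T_2$ of the set of all $z$ with $z,\dots,f_2^{q-1}(z)\in W$. It is simply connected by the argument principle, and $f_2^q=\id$ on it by the identity theorem. So $f_2$ is an automorphism of $\Omega(W)$ of order~$q$.

Fix such a domain $W_0$, put $\Omega=\Omega(W_0)$, and let $\psi_2\colon\D\to\Omega$ be conformal with $\psi_2(0)=0$. Then $f_2(\psi_2(\zeta))=\psi_2(\omega\zeta)$ for a root of unity~$\omega$. Choose a closed Jordan domain $L\subset W_0$ with $A_2\subset\inte L$. We take it so close to $A_2$ that $L\cup f_2(L)$ is disjoint from $\Sigma$, and that $K(f_2,L\setminus\Omega)$ is $s$-small and lies in $\inte D$. Let $W$ be open with $L\subset W$ and $\ov W\subset W_0$. The set $K(f_2,\ov W)\cap\Omega$ is compact, because $\Omega$ is a component of an open set containing $K(f_2,\ov W)$. So it lies in $O=\psi_2(D(0,r_0))$ for some $r_0<1$. Fix $r\in(r_0,1)$.

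In $\Omega(\inte L)$, join $0$ to the $q$ iterates of $y$ by hyperbolic geodesics. Their union is invariant and has finite length. Hence it lies in an invariant Jordan domain $\Delta$, with $\ov\Delta\subset\Omega(\inte L)\subset O$, which can be covered as in~(c).

Let $G_0\colon\psi_2^{-1}(\Delta)\to\D$ be conformal with $G_0(0)=0$. Then $G_0(\omega\zeta)=\omega G_0(\zeta)$. So $\zeta G_0'(\zeta)/G_0(\zeta)=e^{u_0(\zeta)}$, where $u_0(\omega\zeta)=u_0(\zeta)$ and $u_0(0)=0$. By Runge's theorem and averaging we can approximate $u_0$ locally uniformly by polynomials $u$ with the same two properties. The entire function
$$
G(\zeta)=G_0'(0)\,\zeta\exp\int_0^\zeta\frac{e^{u(\xi)}-1}{\xi}\,d\xi
$$
then approximates~$G_0$. It commutes with multiplication by $\omega$, vanishes only at $0$ and has no critical points. After multiplying $G$ by a constant slightly greater than $1$, we may assume that $G$ has an inverse branch $h$ near $\ov\D$ with
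$$
h(0)=0,\quad\psi_2(h(\ov\D))\subset\Delta\quad\text{and}\quad y\in\psi_2(h(\D)).
$$

Let $\Phi_t$ be the local flow of the entire vector field $2\pi iG/G'$, so that $G\circ\Phi_t=e^{2\pi it}G$. Apply Lemma~\ref{lem4} with the above $W$, with $B=\psi_2(\ov D(0,r))$, $f_\nu=f_2$ and $g_\nu=\psi_2\circ(\omega\Phi_{t})\circ\psi_2^{-1}$, where $t=t_\nu>0$ is irrational and tends to~$0$. We obtain a new map $\phi$ close to the identity and a holomorphic map $f_3$ close to $f_2$ near~$L$. The map $\psi_3=\phi\circ\psi_2\circ h$ is univalent near $\ov\D$ and conjugates the irrational rotation by $\omega e^{2\pi it}$ to~$f_3$. With $S_3=\psi_3(\D)$ and $D'=\ov D(0,R+3)$ we have $\ov{S_3}\subset\Delta$ and $S_3\not\subset D'$. We claim that
\begin{equation}\label{trap}
K(f_3,L\cap D')\cap\ov O\subset S_3.
\end{equation}

Let $z$ be a point of the left side. The set $K(f_2,L)\cap\ov O$ is a compact invariant subset of $O$, so by semicontinuity the $f_3$-orbit of $z$ stays in~$O$. Hence the orbit of $\zeta=\psi_2^{-1}(\phi^{-1}(z))$ under $\omega\Phi_t$ stays in $\ov D(0,r)$. As $\Phi_t$ commutes with $\omega$, the forward trajectory of $\zeta$ under the flow is bounded. We may assume that $\zeta\neq0$. The trajectory runs along a non-singular level curve of $|G|$, so it is a Jordan curve~$\gamma$. By the minimum principle $\gamma$ surrounds $0$, and $G$ maps its interior conformally onto $D(0,|G(\zeta)|)$. It follows that $\omega\gamma=\gamma$ and that the orbit of $\zeta$ is dense in~$\gamma$. Thus $\phi(\psi_2(\gamma))$ lies in $D'$, and so does its interior. Since $S_3\not\subset D'$, we must have $|G(\zeta)|<1$. Hence $\zeta\in h(\D)$, which proves~\eqref{trap}.

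Put $M=D'\setminus S_3$. This set has connected complement. By \eqref{trap} we have $K(f_3,L\cap M)\subset K(f_3,L\setminus O)$. Since $K(f_2,L\setminus O)=K(f_2,L\setminus\Omega)$, we conclude that $K(f_3,L\cap M)$ is $s$-small and lies in $\inte D$. Moreover, \eqref{inT} and semicontinuity show that $K(f_3,D)\cap\ov S\subset O$. So \eqref{trap} gives
\begin{equation}\label{nested}
K(f_3,D)\cap\ov S\subset S_3.
\end{equation}

\emph{Step 4: enlarging the domain.} Extend $f_3$ by a square model in $\Sigma$ for the exponents $s-\eps$ and $s$, and let $L'$ be the union of $L$ and the four small squares. As $\Sigma$ is disjoint from $L\cup f_3(L)$, the set $K(f_3,L'\cap M)$ is $s'$-small for some $s'\in(1,s)$ and lies in $D(0,R)\cap\inte L'$. By Lemma~\ref{lem2} there are polynomials $P_\nu$ tending to $f_3$ uniformly on $L'$ such that $K(P_\nu,M)$ is $s'$-small and contains no continuum joining the circles of radii $R+1$ and $R+2$ about~$0$. Hence these circles are separated by a Jordan curve disjoint from $K(P_\nu,M)$. Let $D_\nu$ be the closed domain bounded by this curve.

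For small $\eta>0$, apply Lemma~\ref{lem4} with $f_\nu=P_\nu$, $g_\nu=f_3$,
$$
B=\psi_3(\ov D(0,1+2\eta))\quad\text{and}\quad W=\inte D'\cup\psi_3(D(0,1+\eta)),
$$
taking $\chi$ with support in $\psi_3(D(0,1+3\eta))$. For large $\nu$ put
$$
f^*=\phi_\nu\circ G_\nu\circ\phi_\nu^{-1},\quad D^*=\phi_\nu(D_\nu)\quad\text{and}\quad S^*=\phi_\nu(S_3).
$$
The univalent map $\phi_\nu\circ\psi_3$ conjugates an irrational rotation to $f^*$, and $S^*\not\subset D^*$. The points $\psi_3(\xi)$ with $1\leq|\xi|\leq1+3\eta$ leave $D'$ within a bounded number of steps under $f_3$, and hence under~$G_\nu$. So $G_\nu=P_\nu$ near $K(G_\nu,D_\nu\setminus S_3)$, and this set is contained in $K(P_\nu,M)$. Its image under $\phi_\nu$ is $K(f^*,D^*\setminus S^*)$. This image therefore avoids $\partial D^*$, and by Lemma~\ref{lem1}(c) it is $s$-small once $H_\nu s'\leq s$. Thus $(f^*,D^*,S^*)$ is admissible.

As $\nu\to\infty$ we have $\phi_\nu\to\id$, and $f^*\to f_3$ locally uniformly in $W\cap\inte L'$. This gives (a) and~(d). It also gives (b), by \eqref{nested} and semicontinuity, and (c), since $S^*\subset\Delta$.
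\end{proof}

We now prove Theorem~\ref{thm3}. Let $f_0$ be an irrational rotation about $0$, let $D_0=\ov D(0,1/2)$ and $S_0=\D$. This triple is admissible. Applying Lemma~\ref{lem3} repeatedly, with numbers $\eps_k\to0$, we obtain admissible triples $(f_k,D_k,S_k)$. If the $\eps_k$ decrease fast enough, then $(f_k)$ converges to an entire function~$f$. Moreover, once the $k$-th triple has been chosen, we can make $f$ as close to $f_k$ on $D_k$ as we wish. So we may assume that all sets $K(f,D_k\setminus S_k)$ are $s$-small, that all schemes in (d) persist and, by (b) and semicontinuity, that
$$
Y_k:=K(f,D_k)\cap\ov{S_k}\subset S_{k+1}\quad\text{for all }k.
$$

It follows that $Y_k\subset Y_{k+1}$ and hence $Y_k\subset S_m$ for all $m>k$. By (c) we have $\dimH Y_k\leq1$. A bounded orbit lies in some $D_k$, so it either lies in $K(f,D_k\setminus S_k)$ or enters~$Y_k$. Taking preimages under $f$ does not increase Hausdorff dimension. Thus $\dimH K(f)\leq s$ by Lemma~\ref{lem1}, and the schemes show that equality holds. As $K(f)$ is unbounded and $1<s<2$, the function $f$ is transcendental.

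It remains to achieve that $\dimP K(f)=2$. Let $I_k$ be the largest closed $f_k$-invariant Jordan domain about $0$ in $S_k\cap D_0$. It is the only $f_k$-invariant continuum in $D_0$ which joins $0$ to~$\partial D_0$. Indeed, such a continuum contains every invariant curve in $S_k$ that it meets. So it cannot leave $I_k$, and it contains all invariant curves in~$I_k$.

Since $I_k$ is compact and is the closure of its interior, there is $\eta_k\in(0,1/k)$ such that, for every $x\in I_k$, the set $I_k\cap D(x,1/k)$ contains at least $\eta_k^{-2+1/k}$ points at mutual distance at least~$3\eta_k$. The uniqueness of $I_k$ and compactness in the Hausdorff metric show the following: if $f$ is close enough to $f_k$ on $D_0$, then every $f$-invariant continuum in $D_0$ joining $0$ to $\partial D_0$ has Hausdorff distance less than $\eta_k$ from~$I_k$. We impose this condition for all $k\geq1$.

Let $X$ be the Hausdorff limit of a subsequence of~$(I_k)$. Then $X$ is an $f$-invariant continuum in $D_0$ joining $0$ to~$\partial D_0$. Hence, for all $x\in X$ and all $k$, the set $X\cap D(x,3/k)$ contains at least $\eta_k^{-2+1/k}$ points at mutual distance at least~$\eta_k$. So every non-empty relatively open subset of $X$ has upper box dimension~$2$. By Baire's theorem (see~\cite[Corollary~3.9]{Falconer}) this implies that $\dimP X=2$. As $X\subset K(f)$, the proof is complete.

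\end{document}
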